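\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\reg}{{\rm reg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\title[Almost nef tangent sheaves]
{Almost nef tangent sheaves \\ -- finite covers and anti-canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

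\begin{document}

\begin{abstract}
We show that a finite quasi-\'etale cover of a normal projective variety with almost nef
tangent sheaf never increases the dimension of the base of the MRC fibration.
In particular, a rationally connected klt variety with almost nef tangent sheaf has
augmented irregularity zero, which answers a question of Iwai, Matsumura, and Zhong.
We also show that the determinant of an almost nef vector bundle dominates every divisor
on which the bundle is not almost nef.
This yields the bigness of the anti-canonical divisor for rational surfaces with almost nef
tangent sheaf and, in every dimension, under assumptions on a contraction of the variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec-1}

By \cite{DPS94}, a projective manifold with nef tangent bundle is, up to a finite \'etale cover,
a family of Fano manifolds over an abelian variety.
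A proof that these fibers are homogeneous, as predicted by Campana and Peternell,
appears in the recent preprint \cite{JL26}.
The fibration itself persists under weaker positivity conditions, with rationally connected
fibers in place of Fano fibers: see \cite{HIM22, Iwa22} for manifolds and
\cite{IMZ23, MZ26} for klt varieties.
Much less is known about the fibers in this generality, and the following question was raised.

\begin{ques}[{\cite[Question 7.4]{IMZ23}}]\label{ques-main}
Suppose that a projective klt variety $X$ is rationally connected and that $\cT_X$ is almost nef.
\begin{enumerate}
\item[$(1)$] Does the augmented irregularity $\widehat{q}(X)$ vanish?
\item[$(2)$] Is $-K_X$ big?
\end{enumerate}
\end{ques}

For manifolds with pseudo-effective tangent bundle, part (2) goes back to
\cite[Problem 3.12]{HIM22}, and it is listed as open in \cite[Problem 1.3]{MZ26}.
In this paper, we settle part (1) in every dimension.
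We do not settle part (2) in general; we prove it in the cases listed in
Theorem \ref{thm-big} and Corollary \ref{cor-big}.

Our first result requires no assumption on the singularities beyond normality,
and it allows a boundary.
We write $r(X)$ for the dimension of the base of the MRC fibration of a resolution of $X$,
so that $r(X)=0$ if and only if $X$ is rationally connected.

\begin{thm}\label{thm-cover}
Let $X$ be a normal projective variety and $D$ a $($possibly zero$)$ reduced divisor such that
$\cT_X(-\log D)$ is almost nef.
Then, every finite cover $\widehat{X} \to X$ that is \'etale over $X_{\reg}\setminus D$ satisfies
$r(\widehat{X})=r(X)$.
In particular, if $X$ is rationally connected, then so is $\widehat{X}$.
\end{thm}

For klt varieties, \cite{IMZ23} constructs two fibrations: one from $X$ onto an \'etale quotient
$Y$ of an abelian variety, and one from a quasi-\'etale cover of $X$ onto an abelian variety of
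dimension $\widehat{q}(X)$. Theorem \ref{thm-cover} shows that the two bases have the same dimension.

\begin{cor}\label{cor-klt}
Let $X$ be a projective klt variety such that $\cT_X$ is almost nef, and let $X \to Y$ be its
MRC fibration. Then, we have$:$
\begin{enumerate}
\item[$(1)$] $\widehat{q}(X)=\dim Y$. Thus Question \ref{ques-main} $(1)$ has an affirmative answer.
\item[$(2)$] $X$ is rationally connected if and only if $\cT_X$ is generically ample.
\item[$(3)$] The \'etale fundamental group of $X_{\reg}$ contains
$\widehat{\mathbb{Z}}^{2\dim Y}$ as a subgroup of finite index.
In particular, it is finite if $X$ is rationally connected.
\end{enumerate}
\end{cor}

All three conclusions fail for positively curved tangent sheaves (see Example \ref{ex-psef}).
The proof of Theorem \ref{thm-cover} combines a fixed point theorem on rationally connected fibers
with norms of holomorphic $1$-forms.
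The idea of mapping a tensor power of $\cT_X$ onto a proper ideal appears, for quotients of
abelian varieties, in \cite[Remark 2.6]{Gac20} and in the proof of \cite[Corollary 1.3]{IMZ23}.

We approach Question \ref{ques-main} (2) through a general theorem on vector bundles.
A prime divisor $E$ is called a \textit{non-nef divisor} of a vector bundle $\cE$
if $\cE|_E$ is not almost nef.

\begin{thm}\label{thm-det}
Let $\cE$ be an almost nef vector bundle on a smooth projective variety, and let $E$ be a
non-nef divisor of $\cE$.
Then, the class $c_1(\cE)-\delta E$ is pseudo-effective for some $\delta>0$.
\end{thm}

Theorem \ref{thm-det} extends the known flatness criteria for bundles with $c_1=0$
(see \cite{HP19, LOY20, HIM22} and Remark \ref{rem-flat}) to an arbitrary determinant.
As in \cite{HP19}, we bound a component of the diminished base locus of the tautological class
by a power of that class.
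Since this locus may dominate the base, we have to repeat the estimate along a descending chain of
singular subvarieties of the projectivized bundle.
For the tangent bundle, we obtain the following criteria.

\begin{thm}\label{thm-big}
Let $X$ be a smooth projective variety such that $\cT_X$ is almost nef, and let
$f \colon X \to Y$ be a fibration onto a normal projective variety.
Then, the divisor $-K_X$ is big in each of the following cases$:$
\begin{enumerate}
\item[$(1)$] $f$ is birational and $-K_Y$ is big.
\item[$(2)$] A general fiber of $f$ is rationally connected with big anti-canonical divisor, and
$Y$ carries a big effective divisor each of whose components $\Delta$ satisfies one of the following$:$
\begin{enumerate}
\item[$(a)$] $f$ is not smooth over the generic point of $\Delta$$;$
\item[$(b)$] $Y$ is smooth and $\Delta$ is a non-nef divisor of $\cT_Y$.
\end{enumerate}
\end{enumerate}
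\end{thm}

\begin{cor}\label{cor-big}
Let $X$ be a normal projective variety such that $\cT_X$ is almost nef.
Then, the divisor $-K_X$ is big in each of the following cases$:$
\begin{enumerate}
\item[$(1)$] $X$ is a rational surface.
\item[$(2)$] $X$ is a smooth threefold with a non-smooth fibration in rational surfaces over $\PP^1$.
\item[$(3)$] $X$ is smooth of Picard number two and has a Mori fibration that is not smooth over
some point of codimension one.
\item[$(4)$] $X$ has a fibration onto a smooth rational surface of Picard number at least three,
and a general fiber is a Fano manifold.
\end{enumerate}
\end{cor}

Section \ref{Sec-2} collects the known results that we use.
Theorem \ref{thm-cover} and Corollary \ref{cor-klt} are proved in Section \ref{Sec-3}, and
Theorem \ref{thm-det} in Section \ref{Sec-4}.
Section \ref{Sec-5} contains the applications to anti-canonical divisors, and
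Section \ref{Sec-6} gives examples and describes what remains open.

\section{Preliminaries}\label{Sec-2}

\subsection{Notation and conventions}

All varieties are complex and irreducible, and all sheaves are coherent.
A \textit{fibration} is a surjective morphism of projective varieties whose fibers are connected.
A \textit{finite cover} is a finite surjective morphism of normal varieties, and it is
\textit{quasi-\'etale} if it is \'etale in codimension one.
We put $q(X) \coloneqq h^1(X,\cO_X)$, and $\widehat{q}(X)$ is the supremum of $q$ over all
quasi-\'etale covers of $X$.
The sheaf $\cT_X(-\log D)$ consists of the derivations of $\cO_X$ preserving the ideal of $D$.
A Weil divisor is \textit{big} if some positive multiple is linearly equivalent to the sum of an ample
Cartier divisor and an effective divisor.
A line bundle on a singular variety is called pseudo-effective if its pullback to a resolution is.

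A sheaf $\cE$ on a projective variety $X$ is \textit{almost nef} if there is a countable union of
proper subvarieties of $X$ such that $\cE|_C$ is nef for every curve $C$ not contained in this union.
A torsion-free sheaf is \textit{generically ample} if its minimal slope with respect to any
product of $\dim X-1$ ample classes is positive.

\subsection{Almost nef sheaves and the structure theorems}

\begin{lem}[{\cite[Lemmas 2.6 and 2.12]{IMZ23}}]\label{lem-basic}
Let $X$ be a normal projective variety.
\begin{enumerate}
\item[$(1)$] Almost nefness is preserved by tensor products and by pullback under surjective
morphisms. It passes to the target of a generically surjective sheaf morphism.
\item[$(2)$] If $\cE$ is almost nef, then the image of a morphism $\cE \to \cO_X$ is $0$ or $\cO_X$.
\item[$(3)$] If $\cT_X$ is almost nef, then so is the tangent bundle of the functorial
resolution $\widetilde{X} \to X$.
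\end{enumerate}
\end{lem}

The functorial resolution is an isomorphism over $X_{\reg}$, and every finite group action on $X$
lifts to it (see \cite[Chapter 3]{Kol07}).

\begin{thm}\label{thm-known}
Let $X$ be a projective variety such that $\cT_X$ is almost nef.
\begin{enumerate}
\item[$(1)$] {\rm (\cite{Iwa22}, see \cite[Section 5]{IMZ23})}
If $X$ is smooth, then it has a smooth fibration with rationally connected fibers onto an
\'etale quotient of an abelian variety.
\item[$(2)$] {\rm (\cite[Theorems 1.2 and 1.4]{IMZ23})}
If $X$ is klt, then it has a fibration with rationally connected fibers onto an \'etale quotient
of an abelian variety. Moreover, there is a quasi-\'etale cover $\widehat{X} \to X$ such that
$\widehat{\pi}_1(\widehat{X}_{\reg}) \cong \widehat{\pi}_1(\widehat{X})$ and $\widehat{X}$ has such
a fibration onto an abelian variety of dimension $\widehat{q}(X)$.
\item[$(3)$] {\rm (\cite[Corollary 1.5]{IMZ23})}
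If $X$ is klt, then $\cT_X$ is generically ample if and only if $\widehat{q}(X)=0$.
\end{enumerate}
\end{thm}

\subsection{Base loci and valuations}

Let $\zeta$ be a pseudo-effective line bundle and $A$ an ample divisor on a smooth projective
variety $V$. The diminished base locus $\mathbf{B}_-(\zeta)$ is the union of the stable base loci of
$\zeta+\varepsilon A$ over all rational $\varepsilon>0$.
The restriction of $\zeta$ to a subvariety not contained in $\mathbf{B}_-(\zeta)$ is pseudo-effective.
We use the following three facts.

\begin{itemize}
\item[(F1)] A line bundle on a projective manifold is pseudo-effective if it has non-negative degree
on every curve through a very general point \cite{BDPP13}.
\item[(F2)] If a subvariety $S$ is contained in $\mathbf{B}_-(\zeta)$, then there is $c_0>0$ such that
$\operatorname{mult}_S \Gamma \ge c_0$ for all sufficiently small rational $\varepsilon>0$ and all
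effective $\Q$-divisors $\Gamma \sim_{\Q} \zeta+\varepsilon A$
(see \cite[Chapter V]{Nak04} and \cite[Proposition 2.8]{ELMNP06}).
\item[(F3)] Let $R$ be the local ring of a normal variety at a scheme point, and let $v,w$ be
divisorial valuations centered at its maximal ideal.
Then, there is $C>0$ such that $v(u)\le C\,w(u)$ for all non-zero $u \in R$
(the theorem of Izumi and Rees, see \cite{Ree89, HS01}).
\end{itemize}

\section{Finite covers of varieties with almost nef tangent sheaf}\label{Sec-3}

In this section, we prove Theorem \ref{thm-cover} and deduce Corollary \ref{cor-klt}.

\begin{proof}[Proof of Theorem \ref{thm-cover}]
Put $\cT \coloneqq \cT_X(-\log D)$, and call a finite cover $\nu \colon \widehat{X} \to X$
\textit{admissible} if it is \'etale over $X_{\reg}\setminus D$.

Let $\nu$ be admissible.
A section $v$ of $\cT$ over an open set $U$ extends uniquely to a derivation $\widehat{v}$ of the
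function field of $\widehat{X}$. This derivation is regular in codimension one on $\nu^{-1}(U)$.
Indeed, over a general point of $D$ the cover has the form $t=u^e$, and
$t\,\partial_t=e^{-1}u\,\partial_u$.
By normality, $\widehat{v}$ is regular on $\nu^{-1}(U)$.
We obtain a generically surjective morphism $\nu^*\cT \to \cT_{\widehat{X}}$.
By Lemma \ref{lem-basic} and Theorem \ref{thm-known} (1), the functorial resolution
$\widetilde{X}$ of $\widehat{X}$ has a smooth fibration
\[
\varphi \colon \widetilde{X} \longrightarrow A
\]
with rationally connected fibers, where $A$ has a finite \'etale Galois cover $A' \to A$
by an abelian variety. In particular,
\begin{equation}\label{eq-q}
q(\widetilde{X})=q(A)\le \dim A=r(\widehat{X})\le \dim X.
\end{equation}

The invariant $r$ and the irregularity of a resolution do not decrease under finite covers.
Thus it suffices to prove $r(\widehat{X})\le r(X)$, and we may replace $\widehat{X}$ with any
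admissible cover dominating it.
By \eqref{eq-q}, we may assume that $q(\widetilde{X})$ is maximal among these covers and that
$\nu$ is Galois, with group $G$.
The normalization of $\widehat{X}$ in the function field of $\widetilde{X}\times_A A'$ is again
admissible, and $q(\widetilde{X}\times_A A')=\dim A$. Hence $q(A)=\dim A$ by maximality.
The Galois group of $A' \to A$ then acts trivially on $1$-forms, that is, by translations.
Therefore, $A$ is an abelian variety and $\varphi$ is the Albanese map.
It follows that $G$ acts on the variety $A$ and that $\varphi$ is equivariant.

\begin{claim}\label{claim-free}
If $g \in G$ has a fixed point on $A$, then $g$ acts trivially on $A$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-free}]
Suppose that $g$ fixes $y \in A$ and acts non-trivially on $A$.
Then $g$ is not a translation. Since it has finite order, there is a non-zero form
$\eta \in H^0(\widetilde{X},\Omega^1_{\widetilde{X}})=\varphi^*H^0(A,\Omega^1_A)$ such that
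\[
g^*\eta=\lambda\eta, \qquad \lambda\neq 1.
\]
The fiber $F\coloneqq\varphi^{-1}(y)$ is a rationally connected manifold preserved by $g$.
Since $H^i(F,\cO_F)=0$ for $i>0$, the holomorphic Lefschetz number of $g|_F$ equals $1$.
Hence $g$ has a fixed point on $F$.
Let $\widehat{x}\in\widehat{X}$ and $x\in X$ be its images.

Let $v$ be a section of $\cT$ over an open set $U$.
The function $\langle \widehat{v},\eta\rangle$ is regular on the smooth locus of $\nu^{-1}(U)$,
and thus on all of $\nu^{-1}(U)$. Since $\widehat{v}$ is $G$-invariant, we have
$\gamma^*\langle \widehat{v},\eta\rangle=\langle \widehat{v},\gamma^*\eta\rangle$ for all $\gamma\in G$.
Consider the norm
\[
N(v)\coloneqq\prod_{\gamma\in G}\langle \widehat{v},\gamma^*\eta\rangle\in\cO_X(U).
\]
If $x \in U$, then evaluating
$g^*\langle \widehat{v},\eta\rangle=\lambda\langle \widehat{v},\eta\rangle$ at the fixed point
$\widehat{x}$ gives $\langle \widehat{v},\eta\rangle(\widehat{x})=0$.
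Hence $N(v)$ vanishes at $x$.

Put $d\coloneqq|G|$. The formula
\[
\Phi(v_1\otimes\cdots\otimes v_d)\coloneqq
\sum_{(\gamma_1,\ldots,\gamma_d)}\ \prod_{i=1}^d\langle \widehat{v}_i,\gamma_i^*\eta\rangle
=\sum_{I\subseteq\{1,\ldots,d\}}(-1)^{d-|I|}N\Big(\sum_{i\in I}v_i\Big),
\]
where the first sum runs over all orderings of $G$, defines an $\cO_X$-linear morphism
$\Phi\colon\cT^{\otimes d}\to\cO_X$.
It is non-zero, because $\eta\neq0$ and $\Phi(v^{\otimes d})=d!\,N(v)$.
The second expression shows that its image lies in the ideal of $x$.
Since $\cT^{\otimes d}$ is almost nef, this contradicts Lemma \ref{lem-basic} (2).
\end{proof}

By Claim \ref{claim-free}, the image of $G$ in the automorphism group of $A$ acts freely.
Thus $A/G$ is an \'etale quotient of an abelian variety, and so it is not uniruled.
Since $\varphi$ induces a dominant rational map $X\dashrightarrow A/G$, we conclude that
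$r(X)\ge\dim A=r(\widehat{X})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-klt}]
(1). We have $r(X)=\dim Y$.
A quasi-\'etale cover $\widehat{X}$ of $X$ is klt, so it has the same irregularity as its resolution.
By \eqref{eq-q} and Theorem \ref{thm-cover}, we obtain $q(\widehat{X})\le r(\widehat{X})=\dim Y$.
Equality is attained by the base change of $X\to Y$ to an abelian variety \'etale over $Y$.

\smallskip
(2). Combine (1) with Theorem \ref{thm-known} (3).

\smallskip
(3). Take $\widehat{X}\to X$ and the fibration $\widehat{X}\to A$ given by Theorem \ref{thm-known} (2).
Fundamental groups are unchanged by resolutions of klt singularities \cite{Tak03} and by fibrations of
projective manifolds with rationally connected general fiber \cite[Theorem 5.2]{Kol93}. Hence
\[
\widehat{\pi}_1(\widehat{X}_{\reg})\cong\widehat{\pi}_1(\widehat{X})\cong\widehat{\pi}_1(A)
\cong\widehat{\mathbb{Z}}^{2\dim Y}
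\]
by (1). The preimage of $X_{\reg}$ is \'etale over $X_{\reg}$, and its complement in
$\widehat{X}_{\reg}$ has codimension at least two.
Thus the above group has finite index in $\widehat{\pi}_1(X_{\reg})$.
\end{proof}

\section{Determinants of almost nef vector bundles}\label{Sec-4}

In this section, we prove Theorem \ref{thm-det}.
Let $\cE$ be an almost nef vector bundle on a smooth projective variety $X$ of dimension $n$.
Let $\pi\colon P\coloneqq\operatorname{Proj}(\operatorname{Sym}^\bullet\cE)\to X$ be the projection,
and let $\zeta$ denote the tautological class as well as its pullbacks.
For a cycle class $Z$ of dimension $k\ge n-1$ on $P$, we define
\[
h(Z)\coloneqq\pi_*(\zeta^{k-n+1}\cdot Z)\in N^1(X)_{\mathbb{R}}.
\]
For a cycle on a projective variety mapping to $P$, we define $h$ by first pushing forward to $P$.
We have $h(P)=c_1(\cE)$, and $h(\zeta\cdot Z)=h(Z)$ if $k\ge n$.
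Let $V\subseteq P$ be a subvariety of dimension at least $n-1$.
If $\pi(V)$ is a divisor, then $h(V)$ is a positive multiple of $\pi(V)$, since $\zeta$ is $\pi$-ample.
If $\pi(V)$ has codimension at least two, then $h(V)=0$.

\begin{lem}\label{lem-height}
The class $\zeta$ is pseudo-effective on every subvariety of $P$ that dominates $X$.
Moreover, $h(Z)$ is pseudo-effective for every effective cycle $Z$ of dimension at least $n-1$.
\end{lem}

\begin{proof}
Let $V \subseteq P$ dominate $X$, and let $\widetilde{V}\to V$ be a resolution.
A curve through a very general point of $\widetilde{V}$ is mapped either to a point of $X$ or onto a
curve on which $\cE$ is nef. In both cases its $\zeta$-degree is non-negative.
The first assertion follows from (F1).

For the second assertion, we may assume that $Z=V$ is a subvariety, and we argue by induction on $\dim V$.
The case where $V$ does not dominate $X$ was noted above.
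Otherwise, take an ample divisor $A$ on $\widetilde{V}$.
For every rational $\varepsilon>0$, there is an effective
$\Gamma_\varepsilon\sim_{\Q}\zeta+\varepsilon A$.
The class $h(\Gamma_\varepsilon)=h(V)+\varepsilon h(A)$ is pseudo-effective by induction,
and we let $\varepsilon$ tend to zero.
\end{proof}

The main step is the following descent.

\begin{prop}\label{prop-descent}
Let $\Lambda\subseteq V\subseteq P$ be subvarieties such that $V$ dominates $X$,
$\dim\Lambda\ge n-1$, and $\zeta|_\Lambda$ is not pseudo-effective.
Then, there exist a subvariety $V'$ with $\Lambda\subseteq V'\subsetneq V$ and $\delta>0$ such that
$h(V)-\delta\,h(V')$ is pseudo-effective.
\end{prop}

\begin{proof}
Let $V^\nu\to V$ be the normalization and $\mu\colon\widetilde{V}\to V^\nu$ a resolution.
Choose an ample divisor $A$ on $\widetilde{V}$, an ample Cartier divisor $A_0$ on $V^\nu$, and an
effective divisor $F_0$ such that $A+F_0\sim\mu^*A_0$.
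By Lemma \ref{lem-height}, the class $\zeta$ is pseudo-effective on $\widetilde{V}$.
Put $\mathbf{B}\coloneqq\mathbf{B}_-(\zeta)\subsetneq\widetilde{V}$.

A subvariety of $\widetilde{V}$ that maps generically finitely onto $\Lambda$ is contained in
$\mathbf{B}$, since $\zeta$ is not pseudo-effective on it.
Among all subvarieties $\widetilde{S}\subseteq\mathbf{B}$ whose image in $V$ contains $\Lambda$,
we choose one for which $S\coloneqq\mu(\widetilde{S})$ has maximal dimension.
Let $V'$ be the image of $S$ in $V$, and put
\[
l\coloneqq\dim V-\dim S,\qquad R\coloneqq\cO_{V^\nu,S}.
\]
Then $1\le l\le\dim V-n+1$.
Fix a birational morphism $V_1\to\widetilde{V}$ from a projective manifold on which the ideal of $S$
becomes invertible, say equal to $\cO_{V_1}(-G)$.
We use the same symbols for divisors and their pullbacks to higher models.

\begin{claim}\label{claim-order}
There is $c>0$ such that, for all sufficiently small rational $\varepsilon>0$, every effective
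$\Gamma\sim_{\Q}\zeta+\varepsilon A$ satisfies $\Gamma\ge cG$ on $V_1\times_{V^\nu}\Spec R$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-order}]
The divisor $\Gamma+\varepsilon F_0$ is effective and $\Q$-linearly equivalent to
$\mu^*(\zeta+\varepsilon A_0)$. Hence it is the pullback of an effective $\Q$-Cartier divisor on $V^\nu$.
By (F2), its multiplicity along $\widetilde{S}$ is at least $c_0$.
The multiplicity along $\widetilde{S}$ is a divisorial valuation centered at the maximal ideal of $R$,
and so are the orders along the finitely many components $G_j$ of $G$ that dominate $S$.
By (F3), there is $c_1>0$, independent of $\varepsilon$ and $\Gamma$, such that
\[
\ord_{G_j}\Gamma\ge c_1-\varepsilon\ord_{G_j}F_0
\]
for all $j$. This proves the claim.
\end{proof}

Fix such an $\varepsilon$ and a sufficiently divisible $m$.
On a smooth model $V_2\to V_1$ resolving the base ideal of $|m(\zeta+\varepsilon A)|$, we write
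\[
\zeta+\varepsilon A\sim_{\Q}M+F,
\]
where $mM$ is free and $mF$ is the fixed part. The support of $F$ is mapped into $\mathbf{B}$.
Put $W\coloneqq V_2\times_{V^\nu}\Spec R$, which is a regular scheme of dimension $l$.
If a component of $F$ meets $W$, then its image in $V^\nu$ contains $S$, and so it equals $S$ by the
maximality of $\dim S$.
Thus both $F$ and $G$ are supported on the closed fiber of $W$, and $F\ge cG$ on $W$ by
Claim \ref{claim-order}.

Given $l$ divisors on $W$, at least one of which is supported on the closed fiber, we denote by
$(\,\cdots)_R$ their intersection number over the residue field of $R$.
The divisors $M$, $A$, and $-G$ are nef on the closed fiber, and $M$ is numerically equivalent to
$\varepsilon A-F$ there. Therefore, $(F\cdot M^{l-1})_R\ge c\,(G\cdot M^{l-1})_R$, and for
$0\le i\le l-2$ we have
\begin{align*}
(G\cdot(-G)^i\cdot M^{l-1-i})_R
&=\varepsilon\,(G\cdot(-G)^i\cdot M^{l-2-i}\cdot A)_R+(F\cdot(-G)^{i+1}\cdot M^{l-2-i})_R\\
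&\ge c\,(G\cdot(-G)^{i+1}\cdot M^{l-2-i})_R.
\end{align*}
The number $(G\cdot(-G)^{l-1})_R$ is the multiplicity of $R$, which is at least $1$. Hence
\begin{equation}\label{eq-local}
(F\cdot M^{l-1})_R\ge c^l.
\end{equation}
Represent $F\cdot M^{l-1}$ by an effective cycle on $V_2$, using general members of $|mM|$.
The left-hand side of \eqref{eq-local} is the coefficient of $S$ in the push-forward of this cycle
to $V^\nu$. By Lemma \ref{lem-height}, the class $h(F\cdot M^{l-1})-c^l\,h(V')$ is pseudo-effective.

We now apply $h$ to the identity
\[
(\zeta+\varepsilon A)^l=M^l+\sum_{i=0}^{l-1}(\zeta+\varepsilon A)^{l-1-i}\cdot F\cdot M^i.
\]
Since $A$ and $M$ are semi-ample, each term on the right is a non-negative combination of classes
$\zeta^a\cdot Z$ with $Z$ effective. Its image under $h$ is pseudo-effective by Lemma \ref{lem-height}.
It follows that
\[
h\big((\zeta+\varepsilon A)^l\big)-c^l\,h(V')
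\]
is pseudo-effective.
The first term can be computed on the fixed variety $\widetilde{V}$, and it converges to $h(V)$
as $\varepsilon\to0$. Since $c$ is independent of $\varepsilon$, we can take $\delta=c^l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-det}]
The curves $C\subseteq\pi^{-1}(E)$ with $\zeta\cdot C<0$ form countably many irreducible families.
Since $\cE|_E$ is not almost nef, one of these families sweeps out a dense subset of a subvariety
$\Lambda$ with $\pi(\Lambda)=E$. The class $\zeta|_\Lambda$ is not pseudo-effective.

Starting from $P$, we apply Proposition \ref{prop-descent} as long as the subvariety obtained
dominates $X$. The dimension drops at each step.
We thus reach a subvariety $V\supseteq\Lambda$ that does not dominate $X$ and such that
$h(P)-\delta' h(V)$ is pseudo-effective for some $\delta'>0$.
Then $\pi(V)=E$, so $h(V)$ is a positive multiple of $E$. Since $h(P)=c_1(\cE)$, the proof is complete.
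\end{proof}

\begin{rem}\label{rem-flat}
Theorem \ref{thm-det} applies to loci of any codimension after a blow-up.
For instance, suppose that $\cE$ is not nef on a curve $C \subsetneq X$.
On a smooth birational model of $X$, a prime divisor dominating $C$ is a non-nef divisor of the
pullback of $\cE$, and so $c_1(\cE)\neq0$.
This recovers the known fact that an almost nef bundle with $c_1=0$ is numerically flat.
\end{rem}

\section{Applications to anti-canonical divisors}\label{Sec-5}

\subsection{Non-nef divisors of the tangent bundle}

We first show that a fibration produces non-nef divisors of $\cT_X$.
No positivity assumption is needed here.

\begin{lem}\label{lem-nonnef}
Let $f\colon X\to Y$ be a fibration from a smooth projective variety onto a normal projective variety.
A prime divisor $E\subseteq X$ is a non-nef divisor of $\cT_X$ in each of the following cases$:$
\begin{enumerate}
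\item[$(1)$] $f(E)$ has codimension at least two.
\item[$(2)$] A general fiber of $f$ is rationally connected, and $f(E)$ is a divisor over whose generic
point $f$ is not smooth.
\item[$(3)$] $Y$ is smooth, $f(E)$ is a non-nef divisor of $\cT_Y$, and $f$ is smooth over its
generic point.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a countable union $\Sigma$ of proper subvarieties of $E$.
We have to find a curve $C\subseteq E$, not contained in $\Sigma$, on which $\cT_X$ is not nef.
Bundles on $C$ are pulled back to its normalization.
Observe that if $H$ is a prime divisor in a manifold $Z$ and $C\subseteq H$ meets $H_{\reg}$, then
$\cT_Z|_C\to\cO_Z(H)|_C$ is non-zero. Hence $\cT_Z|_C$ is not nef if $H\cdot C<0$.

\smallskip
(1). Put $e\coloneqq\dim f(E)$.
Let $S\subseteq X$ be the smooth surface cut out by the pullbacks of $e$ very general hyperplane sections
of $Y$ and by $\dim X-e-2$ very general hyperplane sections of $X$.
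The morphism $f|_S$ is generically finite onto its image, and it contracts the non-empty curve $E\cap S$.
By the Hodge index theorem, some component $C$ of $E\cap S$ satisfies $E\cdot C<0$.
By the choice of $S$, this component meets $E_{\reg}$ and is not contained in $\Sigma$.

\smallskip
(2). Let $B\subseteq Y_{\reg}$ be a very general complete intersection curve, and take $y\in B\cap f(E)$.
The variety $X_B\coloneqq f^{-1}(B)$ is smooth.
Write the fiber of $X_B\to B$ over $y$ as $\sum m_iF_i$, where $F_1\subseteq E$.
By the choice of $B$, this fiber is not smooth and $F_1\not\subseteq\Sigma$.
Since $X_B\to B$ has a section by \cite{GHS03}, some $m_i$ equals $1$.

If the fiber is reducible, then $F_1$ meets another component.
A very general complete intersection curve $C\subseteq F_1$ then satisfies $F_1\cdot C<0$ in $X_B$.
If the fiber is irreducible, then it is reduced and has a singular point $p$.
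Take a curve $C\subseteq F_1$ through $p$ and a very general point of $F_1$.
The differential of $X_B\to B$ gives a non-zero morphism $\cT_{X_B}|_C\to\cO_C$ vanishing over $p$.
In both cases, $\cT_{X_B}|_C$ is not nef. Now consider the exact sequence
\[
0\longrightarrow\cT_{X_B}|_C\longrightarrow\cT_X|_C\longrightarrow\cO_C^{\oplus(\dim Y-1)}\longrightarrow0.
\]
The kernel of a surjection from a nef bundle onto a trivial bundle is nef
(see \cite[Proposition 1.15]{DPS94}). Hence $\cT_X|_C$ is not nef.

\smallskip
(3). Let $\Sigma'\subseteq f(E)$ be the set of points over which either $f$ is not smooth or the fiber of
$E\to f(E)$ is contained in $\Sigma$. It lies in a countable union of proper subvarieties of $f(E)$.
Hence there is a curve $C'\subseteq f(E)$, not contained in $\Sigma'$, on which $\cT_Y$ is not nef.
Over the locus where $f$ is smooth, $E$ is the whole preimage of $f(E)$.
Thus we can choose a curve $C\subseteq E$ that maps onto $C'$ and is not contained in $\Sigma$.
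The morphism $\cT_X|_C\to f^*\cT_Y|_C$ is generically surjective, so $\cT_X|_C$ is not nef.
\end{proof}

\subsection{Proofs of Theorem \ref{thm-big} and Corollary \ref{cor-big}}

\begin{proof}[Proof of Theorem \ref{thm-big}]
It is enough to find an effective divisor $E$, all of whose components are non-nef divisors of $\cT_X$,
such that $-K_X+E$ is big.
Indeed, Theorem \ref{thm-det} shows that $-tK_X-E$ is pseudo-effective for some $t>0$,
and then $-(1+t)K_X$ is big.

\smallskip
(1). There are $m>0$ and an ample Cartier divisor $A$ on $Y$ such that $-mK_Y-A$ is linearly equivalent
to an effective divisor.
Hence the same is true of $-mK_X-f^*A+mE$ for some effective $f$-exceptional divisor $E$.
Since $f^*A$ is big, so is $-K_X+E$. We conclude by Lemma \ref{lem-nonnef} (1).

\smallskip
(2). Since $-K_X$ is big on a general fiber, $-K_X+f^*A$ is big for a sufficiently ample Cartier
divisor $A$ on $Y$.
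Let $\Delta_Y$ be the big effective divisor in the statement.
We have $A\sim m\Delta_Y-\Delta'$ for some $m>0$ and some effective divisor $\Delta'$.
Let $E$ be the positive part of the pullback of the Cartier divisor $m\Delta_Y-\Delta'$.
Then $-K_X+E$ is big.
Each component of $E$ either dominates a component of $\Delta_Y$ or has image of codimension at least two.
It is therefore a non-nef divisor of $\cT_X$ by Lemma \ref{lem-nonnef}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-big}]
The birational push-forward of a big divisor is big.
By Lemma \ref{lem-basic} (3), we may replace $X$ with its functorial resolution.
In case (4), this does not change a general fiber, which lies in $X_{\reg}$.

\smallskip
(1). The surface $X$ has a birational morphism onto $\PP^2$ or a Hirzebruch surface,
whose anti-canonical divisor is big. We apply Theorem \ref{thm-big} (1).

\smallskip
(2). Let $F$ be a very general fiber. The bundle $\cT_X|_F$ is almost nef and $\cT_F$ is the kernel of a
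surjection onto $\cO_F$, so $\cT_F$ is almost nef. By (1), the divisor $-K_F$ is big.
We apply Theorem \ref{thm-big} (2) to a critical value of the fibration.

\smallskip
(3). The base is $\Q$-factorial of Picard number one, so every prime divisor on it is big.
A general fiber is a Fano manifold, and hence rationally connected.
Thus Theorem \ref{thm-big} (2) applies.

\smallskip
(4). The base $Y$ is obtained from a Hirzebruch surface by at least one blow-up.
Hence it has a ruling with a reducible fiber $\Gamma$ and a section $\sigma$ with $\sigma^2<0$.
The divisor $\sigma+k\Gamma$ is big for $k\gg0$.
All its components have negative self-intersection, so they are non-nef divisors of $\cT_Y$.
We apply Theorem \ref{thm-big} (2).
\end{proof}

\section{Examples and a remaining problem}\label{Sec-6}

\begin{ex}\label{ex-psef}
Let $B$ be an elliptic curve, and let $X$ be the quotient of $B\times\PP^1$ by the involution
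$(b,z)\mapsto(-b,-z)$.
Then $X$ is a rational surface with canonical singularities and $\widehat{q}(X)=1$.
Its tangent sheaf is positively curved but not generically ample (see \cite[Example 6.5]{IMZ23}).
Thus Theorem \ref{thm-cover} and Corollary \ref{cor-klt} do not extend to positively curved or
pseudo-effective tangent sheaves.
In \cite{IMZ23}, a computation on the minimal resolution shows that $\cT_X$ is not almost nef.
Theorem \ref{thm-cover} gives this conclusion for every rationally connected quasi-\'etale quotient
of a variety that is not rationally connected.
\end{ex}

\begin{ex}\label{ex-toric}
If $(X,D)$ is a projective toric pair, then $\cT_X(-\log D)$ is trivial, and the covers in
Theorem \ref{thm-cover} are the toric covers. Their degrees are unbounded.
Hence the finiteness in Corollary \ref{cor-klt} (3) does not extend to $X_{\reg}\setminus D$.
\end{ex}

Theorem \ref{thm-big} derives the bigness of $-K_X$ from the failure of nefness, whereas
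\cite{DPS94} treats the case where there is no such failure.
Neither argument covers a manifold whose tangent bundle is not nef but has too few non-nef divisors.
The following special case of Question \ref{ques-main} (2) already exhibits this difficulty.

\begin{prob}
Let $X$ be the projectivization of a vector bundle on $\PP^m$.
If $\cT_X$ is almost nef, is $-K_X$ big?
\end{prob}

\end{document}
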